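\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}

\numberwithin{equation}{lem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\D_{\mathrm b}}
\newcommand{\Dfb}{\D^{\mathrm f}_{\mathrm b}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\qid}{\operatorname{qid}}
\newcommand{\ciid}{\operatorname{CI-id}}
\newcommand{\uciid}{\operatorname{CI^*-id}}
\newcommand{\hciid}{\operatorname{CI_{Hom}-id}}
\newcommand{\depth}{\operatorname{depth}}
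\newcommand{\amp}{\operatorname{amp}}
\newcommand{\FID}{\operatorname{FID}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Quasi-Injective Dimension Without Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass numbers, complete intersection dimensions, flat descent, open loci, quasi-injective dimension}
\subjclass[2020]{primary 13D05; secondary 13B40, 13C11, 13D09}

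\begin{abstract}
Dey, Ferraro, and Gheibi proved that, over a ring with a dualizing complex, a finitely generated module of finite upper complete intersection injective dimension has finite quasi-injective dimension. They asked whether the dualizing complex is needed. We prove that (a) it is not, and the two dimensions agree over every commutative noetherian ring, local or not, (b) the locus where such a module has finite injective dimension is open, with no hypothesis on the ring, and (c) finiteness of quasi-injective dimension descends along every flat local homomorphism out of an excellent henselian ring with perfect residue field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent
\textbf{Convention.}
All rings are commutative and noetherian, and $R$ denotes such a ring.

\

Over a complete intersection, a module need not have a finite injective resolution, but it retains many properties of the modules that do. There are two ways to isolate this behavior over an arbitrary ring. One can change the ring, or one can relax the notion of a resolution.

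The first way goes back to Avramov, Gasharov, and Peeva~\cite{AGP}. A \textit{quasi-deformation} of a local ring $R$ consists of a flat local homomorphism $R\to R'$ and a surjective local homomorphism $Q\to R'$ whose kernel is generated by a regular sequence. Sahandi, Sharif, and Yassemi~\cite{SSY} use these to define the \textit{complete intersection injective dimension}
\[
\ciid_R(M)=\inf\{\id_Q(R'\otimes_RM)-\pd_Q(R')\mid R\to R'\leftarrow Q\text{ a quasi-deformation}\}.
\]
It has an upper variant $\uciid$, defined in~\cite{SW}, and a Hom variant $\hciid$, defined in~\cite{SWT}. When $R$ is not local, each is extended by taking the supremum over the localizations at maximal ideals.

The second way is due to Gheibi, Jorgensen, and Takahashi~\cite{GJT} in the projective setting and to Gheibi~\cite{Gh} in the injective one. A non-zero module $M$ has finite \textit{quasi-injective dimension} $\qid_R(M)$ when some bounded complex of injective modules has homology modules that are finite direct sums of copies of $M$, not all zero.

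Dey, Ferraro, and Gheibi~\cite[Corollaries~4.2 and~4.3]{DFG} connect the two notions for rings with a dualizing complex. For a finitely generated module $M$ over such a ring, they show that $\uciid_R(M)<\infty$ implies $\qid_R(M)<\infty$, and that the two numbers agree if $R$ is local. In~\cite[Question~4.4]{DFG} they ask whether this last statement holds without a dualizing complex. Our first main result says that it does, and that the ring need not be local either.

\begin{intthm}
\label{thmA}
Let $M$ be a finitely generated $R$-module. Then
\[
\qid_R(M)\leq\ciid_R(M)\leq\uciid_R(M),
\]
and a finite term is equal to every term on its left.
\end{intthm}

The proof appears in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}; the latter also covers $\hciid$. As in~\cite{DFG}, we lower complexity by taking cones of self-extensions, a method due to Bergh~\cite{Be}, and we enlarge the good locus by noetherian induction. The dualizing complex plays two roles in~\cite{DFG}. It supplies the self-extensions, and it makes the good locus open. For the first role we adapt the descent of central cohomology operators from~\cite{AGP}; this already settles the local case.

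The second role is harder to fill, because the locus of finite injective dimension is not open in general. Takahashi~\cite{Ta} proves that it is open over excellent rings, and Kimura~\cite{Ki} extends this to acceptable rings. Our next result, proved as Corollary~\ref{cor:open}, puts the hypothesis on the module instead of the ring.

\begin{intthm}
\label{thmB}
Let $M$ be a finitely generated $R$-module. Assume that for each maximal ideal $\m$, at least one of $\ciid_{R_\m}(M_\m)$ and $\qid_{R_\m}(M_\m)$ is finite. Then the set $\{\p\mid\id_{R_\p}(M_\p)<\infty\}$ is open in $\Spec(R)$.
\end{intthm}

Dey, Ferraro, and Gheibi suggest approaching their question by descending quasi-injective dimension from the completion, and they ask about flat descent in general. Theorem~\ref{thmA} does not depend on such a result. We do not settle the general descent question, but Theorem~\ref{thm:descent} gives the following partial answer.

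\begin{intthm}
\label{thmC}
Let $R\to S$ be a flat local homomorphism, and assume that $S=\widehat R$ or that the residue field of $R$ is perfect. Let $M$ be a finitely generated $R$-module with $\qid_S(S\otimes_RM)<\infty$. Then $\qid_R(M)<\infty$ in each of the following cases.
\begin{enumerate}[\rm (i)]
\item The ring $R$ is excellent and henselian, e.g., complete.
\item The module $\Ext^i_R(M,M)$ has finite length for all $i\geq2$, e.g., $M$ is locally free on the punctured spectrum.
\end{enumerate}
\end{intthm}

The arguments pass through complexes even when one starts with a module, and Section~\ref{sec:back} collects what we use about them. The cones are constructed in Section~\ref{sec:cones} and put to work in Section~\ref{sec:loci}. Section~\ref{sec:descent} treats descent, using two base change lemmas proved in Appendix~\ref{sec:app}.

\section{Background}
\label{sec:back}

Complexes are indexed homologically, and we write $\HH^i=\HH_{-i}$. We denote the derived category by $\D(R)$. Its full subcategories $\Db(R)$ and $\Dfb(R)$ consist of the complexes whose total homology is bounded and finitely generated, respectively. For $X\in\Db(R)$, the numbers $\inf(X)$ and $\sup(X)$ are the lowest and highest degrees with non-zero homology, and $\amp(X)=\sup(X)-\inf(X)$. We write $\thick(X)$ for the smallest thick subcategory containing $X$. The zero complex has all its homological dimensions equal to $-\infty$. For $X\in\Dfb(R)$, set
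\[
\FID(X)=\{\p\in\Spec(R)\mid\id_{R_\p}(X_\p)<\infty\}.
\]
If $(R,\m,k)$ is local, then the \textit{Bass series} of $X$ is $I_X(t)=\sum_i\mu^i(X)t^i$, where $\mu^i(X)=\dim_k\Ext^i_R(k,X)$.

The next statements are standard; see~\cite{AF,CFH,Fo}.

\begin{fact}
\label{fact:id}
Let $X\in\Dfb(R)$ be non-zero.
\begin{enumerate}[(a)]
\item\label{fact:ida} Assume that $(R,\m,k)$ is local. Then $I_X(t)\neq0$, and $\id_R(X)$ is finite if and only if $\mu^i(X)=0$ for $i\gg0$. In that case $\id_R(X)=\depth(R)-\inf(X)$.
\item\label{fact:idb} The set $\FID(X)$ is stable under generization, and $\id_R(X)$ is the supremum of the numbers $\id_{R_\m}(X_\m)$ over all maximal ideals $\m$.
\item\label{fact:idc} If $R$ is local and both $\pd_R(X)$ and $\id_R(X)$ are finite, then $R$ is Gorenstein.
\end{enumerate}
\end{fact}

The formula in the introduction defines $\ciid_R(X)$ for all $X\in\Dfb(R)$ over a local ring. The invariant $\uciid_R(X)$ is the same infimum taken over a smaller class of quasi-deformations, so $\ciid_R(X)\leq\uciid_R(X)$.

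\begin{fact}
\label{fact:ci}
Let $R$ be local, and let $X\in\Dfb(R)$ be non-zero. Each of $\ciid_R(X)$ and $\uciid_R(X)$ equals $\depth(R)-\inf(X)$ when it is finite, by~\cite[Proposition~2.11]{SW}. If $\hciid_R(X)$ is finite, then it equals $\ciid_R(X)$, by~\cite[Corollary~5.5]{DFG}.
\end{fact}

We need the finiteness theorem for cohomology operators. It is due to Gulliksen~\cite{Gu} for modules; see Avramov and Sun~\cite{AS} for complexes and for centrality.

\begin{fact}
\label{fact:ops}
Let $Q\to R'$ be a surjective local homomorphism whose kernel is generated by a regular sequence of length $c$, and let $N,X\in\Dfb(R')$. There are elements $\chi_1,\ldots,\chi_c\in\Ext^2_{R'}(X,X)$ that are central in the algebra $\Ext^*_{R'}(X,X)$ and have the following property. If $\Ext^i_Q(N,X)=0$ for $i\gg0$, then $\Ext^*_{R'}(N,X)$ is finitely generated over $R'[\chi_1,\ldots,\chi_c]$, acting by composition.
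\end{fact}

\begin{defn}
Let $M$ be a non-zero finitely generated $R$-module. A non-zero complex $X\in\Db(R)$ is \textit{$M$-layered} if each $\HH_i(X)$ is isomorphic to $M^{a_i}$ for some integer $a_i\geq0$. The quasi-injective dimension of $M$ is
\[
\qid_R(M)=\inf\left\{\inf(I)-\min\{i\mid I_i\neq0\}\ \left|\
\begin{array}{l}I\text{ is a bounded $M$-layered}\\ \text{complex of injective modules}\end{array}\right.\right\}.
\]
We also set $d_R(M)=\sup\{\depth(R_\m)\mid\m\in\Supp(M)\text{ is maximal}\}$.
\end{defn}

Thus $\qid_R(M)$ is finite exactly when some $M$-layered complex has finite injective dimension. For local rings, the next lemma is Gheibi's Bass formula~\cite[Theorem~3.2]{Gh}.

\begin{lem}
\label{lem:bass}
Let $M$ be a non-zero finitely generated $R$-module. Then we have $\qid_R(M)\geq d_R(M)$. Equality holds if there is an $M$-layered complex $X$ such that $\FID(X)=\Spec(R)$.
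\end{lem}

\begin{proof}
Let $X$ be $M$-layered with $\FID(X)=\Spec(R)$. Then $\inf(X_\m)=\inf(X)$ for $\m\in\Supp(M)$, and $X_\m\simeq0$ otherwise. Fact~\ref{fact:id} therefore gives
\begin{equation}
\label{eq:bass}
\id_R(X)+\inf(X)=d_R(M).
\end{equation}
If $I$ is a bounded $M$-layered complex of injectives, then $-\min\{i\mid I_i\neq0\}\geq\id_R(I)$. Applying~\eqref{eq:bass} to $I$ proves the inequality. For the equality we may assume that $d_R(M)$ is finite. Then~\eqref{eq:bass} shows that $X$ has a bounded injective resolution whose lowest non-zero term is in degree $\inf(X)-d_R(M)$.
\end{proof}

\section{Cones of Self-Extensions}
\label{sec:cones}

The aim of this section is Theorem~\ref{thm:local}, which makes the injective dimension finite at one prescribed maximal ideal while keeping control of homology. We first name the construction, which comes from~\cite{Be,DFG}.

\begin{defn}
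Let $X\in\Dfb(R)$ be non-zero. An \textit{iterated cone} on $X$ is a complex obtained from $X$ by finitely many steps, possibly none, of the following kind: replace $W$ by the cone of a morphism $W\to\shift^nW$ in $\D(R)$ with $n\geq\amp(W)+2$.
\end{defn}

Part~\eqref{lem:conea} of the next lemma is~\cite[Lemma~3.1]{DFG}.

\begin{lem}
\label{lem:cone}
Let $X\in\Dfb(R)$ be non-zero, and let $Y$ be an iterated cone on $X$.
\begin{enumerate}[\rm (a)]
\item\label{lem:conea} The graded module $\HH(Y)$ is a non-zero finite direct sum of shifts of $\HH(X)$. In particular, $\Supp(Y)=\Supp(X)$.
\item\label{lem:coneb} One has $Y\in\thick(X)$ and $\FID(X)\subseteq\FID(Y)$.
\item\label{lem:conec} If $\m$ is a maximal ideal with $\ciid_{R_\m}(X_\m)<\infty$, then $\ciid_{R_\m}(Y_\m)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat one step, so consider an exact triangle $X\to\shift^nX\to Y\to$ with $n\geq\amp(X)+2$. The first map is zero on homology, and the graded modules $\shift^n\HH(X)$ and $\shift\HH(X)$ occupy disjoint ranges of degrees. Hence $\HH(Y)$ is their direct sum, which proves~\eqref{lem:conea}.

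Complexes of finite injective dimension form a thick subcategory, and this gives~\eqref{lem:coneb}. For the same reason, a quasi-deformation $R_\m\to R'\leftarrow Q$ for which $\id_Q(R'\otimes_RX)$ is finite also makes $\id_Q(R'\otimes_RY)$ finite. This proves~\eqref{lem:conec}.
\end{proof}

The operators of Fact~\ref{fact:ops} are defined only after a flat extension. The following proposition replaces them with operators defined over $R$. It is an injective counterpart of an argument of Avramov, Gasharov, and Peeva~\cite{AGP}, and it uses no duality.

\begin{prop}
\label{prop:fg}
Let $(R,\m,k)$ be local, and let $X\in\Dfb(R)$ be non-zero with $\ciid_R(X)<\infty$. Set $E=\Ext^*_R(k,X)$, and let $\mathcal E$ be the graded $k$-algebra of endomorphisms of $E$ given by composition with elements of $\Ext^*_R(X,X)$. Then $\mathcal E$ has a commutative subalgebra $\mathcal A$, generated by finitely many elements of degree~$2$, over which $E$ is a finitely generated module.
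\end{prop}

\begin{proof}
Each $\mathcal E^i$ is a quotient of $\Ext^i_R(X,X)$ and is killed by $\m$, so it is finite dimensional. Let $V$ be the kernel of the commutator map
\[
\mathcal E^2\to\Hom_k(\mathcal E^2,\mathcal E^4),\qquad z\mapsto(y\mapsto zy-yz).
\]
The subalgebra $\mathcal A$ generated by $V$ is commutative. The module $E$ is degreewise finite dimensional and vanishes in low degrees, so it suffices to show that $E/VE$ is finite dimensional.

Choose a quasi-deformation $R\to R'\leftarrow Q$ such that $X'=R'\otimes_RX$ has finite injective dimension over $Q$. Let $l$ be the residue field of $R'$. Flat base change gives compatible isomorphisms of algebras and of modules
\[
\Ext^*_{R'}(X',X')\cong R'\otimes_R\Ext^*_R(X,X),\qquad
\Ext^*_{R'}(R'/\m R',X')\cong R'\otimes_RE.
\]
By Fact~\ref{fact:ops}, the module $R'\otimes_RE$ is finitely generated over $R'[\chi_1,\ldots,\chi_c]$. Hence $l\otimes_kE$ is finitely generated over $l[\chi_1,\ldots,\chi_c]$.

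The action on $l\otimes_kE$ factors through the algebra homomorphism
\[
R'\otimes_R\Ext^*_R(X,X)\to l\otimes_k\mathcal E.
\]
This map is surjective and each $\chi_j$ is central. So the image of $\chi_j$ lies in the kernel of the commutator map extended to $l$, and that kernel is $l\otimes_kV$. It follows that $l\otimes_k(E/VE)$ is a quotient of $(l\otimes_kE)/(\chi_1,\ldots,\chi_c)(l\otimes_kE)$, which is finite dimensional over $l$.
\end{proof}

In the next result $R$ need not be local, and the cones are formed over $R$ itself.

\begin{thm}
\label{thm:local}
Let $X\in\Dfb(R)$ be non-zero, and let $\m$ be a maximal ideal such that $\ciid_{R_\m}(X_\m)<\infty$. Then there is an iterated cone $Y$ on $X$ with $\m\in\FID(Y)$.
\end{thm}

\begin{proof}
We may assume that $X_\m\not\simeq0$. Let $E$ and $\mathcal A$ be given by Proposition~\ref{prop:fg} for the $R_\m$-complex $X_\m$. The Bass series $I_{X_\m}(t)$ is the Hilbert series of the finitely generated graded $\mathcal A$-module $E$. It is therefore a rational function, and the order $c(X)$ of its pole at $t=1$ is the Krull dimension of $E$. We argue by induction on $c(X)$.

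If $c(X)=0$, then $E$ is finite dimensional and $Y=X$ works, by Fact~\ref{fact:id}\eqref{fact:ida}.

Assume that $c(X)>0$. By homogeneous prime avoidance, some homogeneous element of $\mathcal A$ of positive degree lies in no associated prime of $E$ other than the irrelevant ideal. This element acts injectively on $E$ in large degrees, and so do its powers. Choose such a power of degree $n\geq\amp(X)+2$. It is induced by an element of
\[
\Ext^n_{R_\m}(X_\m,X_\m)\cong\Ext^n_R(X,X)_\m.
\]
After multiplying by a unit of $R_\m$, we may assume that it is induced by a morphism $\eta\colon X\to\shift^nX$ in $\D(R)$.

Let $W$ be the cone of $\eta$. The long exact sequence for $\Ext_{R_\m}(R/\m,-)$ gives
\[
\mu^i(W_\m)=\mu^{i+n}(X_\m)-\mu^i(X_\m)\qquad\text{for }i\gg0.
\]
So $I_{W_\m}(t)$ differs from $(t^{-n}-1)I_{X_\m}(t)$ by a Laurent polynomial. By Lemma~\ref{lem:cone}, the complex $W_\m$ is non-zero and has finite complete intersection injective dimension. Thus $c(W)$ is defined, and it equals $c(X)-1$. An iterated cone on $W$ is an iterated cone on $X$, so the induction hypothesis completes the proof.
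\end{proof}

\section{Loci of Finite Injective Dimension}
\label{sec:loci}

Here we prove Theorem~\ref{thmB} and deduce Theorem~\ref{thmA} from it. The first lemma turns finitely many vanishing conditions into infinitely many.

\begin{lem}
\label{lem:propagate}
Let $K$ be the Koszul complex on elements $x_1,\ldots,x_e\in R$, and assume that each $\HH_j(K)$ is free over $A=\HH_0(K)$. Let $X\in\Db(R)$, and let $m$ be an integer with $m>e-\inf(X)$. If $\Ext^i_R(A,X)=0$ for $m\leq i\leq m+e$, then $\Ext^i_R(A,X)=0$ for all $i\geq m$.
\end{lem}

\begin{proof}
Let $n>m+e$, and assume the vanishing for $m\leq i<n$. Consider the truncation triangle $K_+\to K\to A\to$. The complex $K_+$ is an iterated extension of copies of $\shift^jA$ with $1\leq j\leq e$. For these $j$ we have
\[
\Ext^{n-1}_R(\shift^jA,X)=\Ext^{n-1-j}_R(A,X)=0,
\]
so $\Ext^{n-1}_R(K_+,X)=0$. Also $\Ext^n_R(K,X)=0$, because $n>e-\inf(X)$. The exact sequence
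\[
\Ext^{n-1}_R(K_+,X)\to\Ext^n_R(A,X)\to\Ext^n_R(K,X)
\]
now gives the vanishing in degree $n$.
\end{proof}

The next theorem is the key step for non-local rings. Claim~1 in its proof is a generic freeness argument in the style of~\cite{GM,Ki,Ta}. In those papers, a hypothesis on the ring ensures that $R/\p$ is Gorenstein on a non-empty open set. In Claim~2 we obtain this from the complex.

\begin{thm}
\label{thm:open}
Let $X\in\Dfb(R)$. Assume that for each $\q\in\Supp(X)$, the subcategory $\thick(X_\q)$ of $\D(R_\q)$ contains a non-zero complex of finite injective dimension. Then $\FID(X)$ is open.
\end{thm}

\begin{proof}
The set $\FID(X)$ is stable under generization. By the topological Nagata criterion~\cite[Theorem~24.2]{Ma}, it suffices to find for each $\p\in\FID(X)$ an element $f\notin\p$ such that every prime $\q\supseteq\p$ with $f\notin\q$ belongs to $\FID(X)$. This is clear if $\p$ is outside the closed set $\Supp(X)$. So assume that $\p\in\Supp(X)$, and set $A=R/\p$.

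Claim 1: There is an element $f\notin\p$ such that $\bigoplus_i\Ext^i_R(A,X)_f$ is a finitely generated free $A_f$-module.

Let $K$ be the Koszul complex on generators $x_1,\ldots,x_e$ of $\p$. Since $\p\in\FID(X)$, there is an integer $m>e-\inf(X)$ with $\Ext^i_R(A,X)_\p=0$ for $i\geq m$. The modules $\HH_j(K)$ and $\Ext^i_R(A,X)$ are finitely generated over the domain $A$, and the latter vanish for $i\ll0$. We can therefore choose $f\notin\p$ so that the following hold:
\begin{itemize}
\item $\HH_j(K)_f$ is free over $A_f$ for all $j$;
\item $\Ext^i_R(A,X)_f$ is free over $A_f$ for $i<m$;
\item $\Ext^i_R(A,X)_f=0$ for $m\leq i\leq m+e$.
\end{itemize}
Lemma~\ref{lem:propagate}, applied over $R_f$, gives $\Ext^i_R(A,X)_f=0$ for all $i\geq m$. This proves Claim~1.

Now fix $\q\supseteq\p$ with $f\notin\q$, and let $\kappa$ be the residue field of $R_\q$. Consider the exact functor $G=\rhom_{R_\q}(A_\q,-)$ from $\D(R_\q)$ to $\D(A_\q)$. Adjunction gives
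\begin{equation}
\label{eq:adj}
\rhom_{A_\q}(\kappa,G(Y))\simeq\rhom_{R_\q}(\kappa,Y)\qquad\text{for }Y\in\D(R_\q).
\end{equation}
By Claim~1, the complex $G(X_\q)$ is perfect over $A_\q$.

Claim 2: The ring $A_\q$ is Gorenstein.

Since $\q\in\Supp(X)$, there is a non-zero $Y\in\thick(X_\q)$ of finite injective dimension. The complex $G(Y)$ lies in $\thick(G(X_\q))$, so it is perfect over $A_\q$. By Fact~\ref{fact:id}\eqref{fact:ida}, the right side of~\eqref{eq:adj} is non-zero and has bounded homology. Hence $G(Y)$ is non-zero and has finite injective dimension over $A_\q$. Claim~2 follows from Fact~\ref{fact:id}\eqref{fact:idc}.

A perfect complex over a Gorenstein local ring has finite injective dimension. Thus the left side of~\eqref{eq:adj} has bounded homology for $Y=X_\q$, and we conclude that $\q\in\FID(X)$.
\end{proof}

Taking $X$ to be a module in the following corollary gives Theorem~\ref{thmB}.

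\begin{cor}
\label{cor:open}
Let $X\in\Dfb(R)$. Assume that for each maximal ideal $\m$, either $\ciid_{R_\m}(X_\m)<\infty$, or $X_\m$ is a module with $\qid_{R_\m}(X_\m)<\infty$. Then $\FID(X)$ is open.
\end{cor}

\begin{proof}
Let $\q\in\Supp(X)$, and choose a maximal ideal $\m\supseteq\q$. There is a complex in $\thick(X_\m)$ that has finite injective dimension and the same support as $X_\m$. In the first case it is provided by Theorem~\ref{thm:local} and Lemma~\ref{lem:cone}. In the second case, take an $X_\m$-layered complex of finite injective dimension. Its localization at $\q$ is a non-zero complex of finite injective dimension in $\thick(X_\q)$, so Theorem~\ref{thm:open} applies.
\end{proof}

\begin{disc}
Some hypothesis on $X$ is necessary. The set $\FID(R)$ is the Gorenstein locus of $R$, which need not be open; see Hochster~\cite{Ho}.
\end{disc}

We can now pass from one maximal ideal to all of them.

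\begin{thm}
\label{thm:main}
Let $X\in\Dfb(R)$ be non-zero, and assume that $\ciid_{R_\m}(X_\m)<\infty$ for each maximal ideal $\m$. Then there is an iterated cone $Y$ on $X$ such that $\FID(Y)=\Spec(R)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cone}\eqref{lem:conec}, every iterated cone $Y$ on $X$ satisfies the same hypothesis as $X$. So $\FID(Y)$ is open by Corollary~\ref{cor:open}. As $\Spec(R)$ is noetherian, we can choose $Y$ so that $\FID(Y)$ is maximal among these open sets.

Suppose that $\FID(Y)\neq\Spec(R)$. Its complement is closed and non-empty, so it contains a maximal ideal $\m$. Theorem~\ref{thm:local} gives an iterated cone $Y'$ on $Y$ with $\m\in\FID(Y')$. By Lemma~\ref{lem:cone}\eqref{lem:coneb}, the set $\FID(Y')$ strictly contains $\FID(Y)$. This contradicts the choice of $Y$.
\end{proof}

The next statement includes Theorem~\ref{thmA}, which is trivial for $M=0$.

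\begin{cor}
\label{cor:main}
Let $M$ be a non-zero finitely generated $R$-module.
\begin{enumerate}[\rm (a)]
\item\label{cor:maina} If $\ciid_{R_\m}(M_\m)<\infty$ for each maximal ideal $\m$, then
\[
\qid_R(M)=\ciid_R(M)=d_R(M).
\]
\item\label{cor:mainb} If $\uciid_R(M)$ or $\hciid_R(M)$ is finite, then it is equal to $\ciid_R(M)$ and to $\qid_R(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
\eqref{cor:maina} Theorem~\ref{thm:main} gives an iterated cone $Y$ on $M$ with $\FID(Y)=\Spec(R)$. It is $M$-layered by Lemma~\ref{lem:cone}\eqref{lem:conea}, so $\qid_R(M)=d_R(M)$ by Lemma~\ref{lem:bass}. Fact~\ref{fact:ci} shows that $\ciid_R(M)=d_R(M)$.

\eqref{cor:mainb} By Fact~\ref{fact:ci}, the finite invariant agrees with $\ciid$ at each maximal ideal. Now apply part~\eqref{cor:maina}.
\end{proof}

The hypothesis of Corollary~\ref{cor:main} does not force a dualizing complex to exist, even when $M$ has full support.

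\begin{ex}
Weston~\cite{We} constructs a Cohen--Macaulay local domain $(T,\mathfrak n)$ that has no dualizing complex but has a maximal Cohen--Macaulay module $M\neq0$ of finite injective dimension. Set $R=T[t]/(t^2)$, and let $t$ act on $M$ as zero. Then $R$ has no dualizing complex, since its quotient $T$ has none, and $\Supp_R(M)=\Spec(R)$. The module $M$ has finite injective dimension over $Q=T[t]_{(\mathfrak n,t)}$. The quasi-deformation $R\to R\leftarrow Q$ thus shows that $\ciid_R(M)<\infty$. On the other hand, $\Ext^i_R(T,M)\cong M$ for all $i\geq0$, so $\id_R(M)=\infty$.
\end{ex}

\section{Descent Results}
\label{sec:descent}

In this section $(R,\m,k)$ is a local ring and $M$ is a non-zero finitely generated $R$-module. For an $R$-algebra $A$ we write $M_A=A\otimes_RM$. We prove Theorem~\ref{thmC} by combining two special cases. The first uses Popescu's theorem~\cite{Po}: a regular homomorphism of noetherian rings is a filtered colimit of smooth ones.

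\begin{prop}
\label{prop:regular}
Assume that $R$ is henselian, and let $R\to S$ be a regular local homomorphism. If $\qid_S(M_S)<\infty$, then $\qid_R(M)<\infty$.
\end{prop}

\begin{proof}
Let $X$ be an $M_S$-layered complex of finite injective dimension over $S$. By Popescu's theorem and Lemma~\ref{lem:limit}, there are a smooth $R$-algebra $A$, an $R$-algebra homomorphism $A\to S$, and an $M_A$-layered complex $W$ with $X\simeq S\lotimes_AW$. Set $\overline A=A/\m A$ and $\overline S=S/\m S$. Let $Z$ be the complex of finitely generated free $\overline A$-modules attached to $W$ in Lemma~\ref{lem:bc}\eqref{lem:bcb}.

The complex $\overline S\otimes_{\overline A}Z\simeq\rhom_S(\overline S,X)$ lies in $\Dfb(\overline S)$. It is perfect because $\overline S$ is a regular local ring. Hence $l\otimes_{\overline A}Z$ has bounded homology, where $l$ is the residue field of $S$. Let $e$ be the embedding dimension of $R$, and choose $m>e-\inf(X)$ with $\HH^i(l\otimes_{\overline A}Z)=0$ for $i\geq m$. Consider the set
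\[
U=\{\q\in\Spec(\overline A)\mid\HH^i(\kappa(\q)\otimes_{\overline A}Z)=0\text{ for }m\leq i\leq m+e\}.
\]
It is open by semicontinuity of ranks, and it contains the kernel of $\overline A\to l$.

Since $\overline A$ is smooth over $k$, the set $U$ contains a closed point whose residue field $k'$ is finite and separable over $k$. Let $R'$ be a finite \'etale local $R$-algebra with residue field $k'$. It is henselian, so smoothness allows us to lift $A\to k'$ to an $R$-algebra homomorphism $A\to R'$; see~\cite[IV, Th\'eor\`eme~18.5.17]{EGA}.

Set $Y=R'\lotimes_AW$. By Lemma~\ref{lem:bc}\eqref{lem:bca}, this complex is $M_{R'}$-layered and $\inf(Y)=\inf(X)$. As $R'$ is finite and free over $R$, it is $M$-layered as an $R$-complex. Since $R'/\m R'=k'$, Lemma~\ref{lem:bc}\eqref{lem:bcb} gives
\[
\Ext^i_R(k,Y)\cong\HH^i(k'\otimes_{\overline A}Z)=0\qquad\text{for }m\leq i\leq m+e.
\]
Lemma~\ref{lem:propagate}, applied to minimal generators of $\m$, shows that $\Ext^i_R(k,Y)=0$ for all $i\geq m$. Thus $\id_R(Y)<\infty$.
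\end{proof}

The second special case places no restriction on the ring.

\begin{prop}
\label{prop:finitelength}
Assume that $\Ext^i_R(M,M)$ has finite length for all $i\geq2$. If $\qid_{\widehat R}(\widehat M)<\infty$, then $\qid_R(M)<\infty$.
\end{prop}

\begin{proof}
We show that every $\widehat M$-layered complex $X$ has the form $\widehat R\otimes_RY$ with $Y$ an $M$-layered complex. This suffices, because $X$ and $Y$ then have the same Bass numbers.

We use induction on $\amp(X)$, the case $\amp(X)=0$ being clear. Set $j=\sup(X)$, and write $\HH_j(X)\cong\widehat M^a$. By induction, the truncation $\tau_{<j}X$ is isomorphic to $\widehat R\otimes_RW$ for an $M$-layered complex $W$ with $\sup(W)<j$. Thus $X$ is the fibre of a morphism $\theta\colon\widehat R\otimes_RW\to\shift^{j+1}\widehat M^a$.

The module $L=\Hom_{\D(R)}(W,\shift^{j+1}M^a)$ has a finite filtration whose factors are subquotients of finite sums of the modules $\Ext_R^{j+1-i}(M,M)$ with $i<j$. So $L$ has finite length, and the natural map
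\[
L\to\widehat R\otimes_RL\cong\Hom_{\D(\widehat R)}(\widehat R\otimes_RW,\shift^{j+1}\widehat M^a)
\]
is bijective. Let $Y$ be the fibre of the preimage of $\theta$. It is $M$-layered, and we have $\widehat R\otimes_RY\simeq X$.
\end{proof}

Part~\eqref{thm:descentb} of our last theorem is Theorem~\ref{thmC}. Part~\eqref{thm:descenta} reduces the descent problem over a perfect residue field to the completion map.

\begin{thm}
\label{thm:descent}
Let $R\to S$ be a flat local homomorphism with $\qid_S(M_S)<\infty$. Assume that $S=\widehat R$ or that $k$ is perfect.
\begin{enumerate}[\rm (a)]
\item\label{thm:descenta} One has $\qid_{\widehat R}(\widehat M)<\infty$.
\item\label{thm:descentb} If $R$ is excellent and henselian, or if $\Ext^i_R(M,M)$ has finite length for all $i\geq2$, then $\qid_R(M)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{thm:descenta} We may assume that $k$ is perfect. Let $X$ be an $M_S$-layered complex of finite injective dimension. Localizing at a prime minimal over $\m S$ and then completing preserves both properties of $X$. We may therefore assume that $S$ is complete and that $S/\m S$ is artinian. Then $S$ is a flat $\widehat R$-algebra. Let $l$ be its residue field.

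By~\cite[$0_{\mathrm{III}}$, Proposition~10.3.1]{EGA}, there is a flat local homomorphism $\widehat R\to T$ with $T$ complete and $T/\m T=l$. The extension $l/k$ is separable, so $T$ is formally smooth over $\widehat R$ for the $\m T$-adic topology~\cite[$0_{\mathrm{IV}}$, Th\'eor\`eme~19.7.1]{EGA}. This has two consequences. First, the map $T\to l$ lifts to a local $\widehat R$-algebra homomorphism $T\to S$. Second, the map $\widehat R\to T$ is regular, by Andr\'e's theorem~\cite{An} that a formally smooth local homomorphism with quasi-excellent source is regular.

The $T$-module $S$ is finitely generated because $T$ is complete and $S/\m S$ is finite dimensional over $l$. It is free because $\Tor_1^T(l,S)\cong\Tor_1^{\widehat R}(k,S)=0$. Viewed over $T$, the complex $X$ is therefore $M_T$-layered and has finite injective dimension. Now apply Proposition~\ref{prop:regular} to $\widehat R\to T$.

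\eqref{thm:descentb} By part~\eqref{thm:descenta} we may assume that $S=\widehat R$. In the first case the map $R\to\widehat R$ is regular, and Proposition~\ref{prop:regular} applies. The second case is Proposition~\ref{prop:finitelength}.
\end{proof}

\begin{disc}
We have not decided whether $\qid_{\widehat R}(\widehat M)<\infty$ implies $\qid_R(M)<\infty$ for arbitrary $R$ and $M$. Besides the cases above, it holds when $\ciid_{\widehat R}(\widehat M)<\infty$. Indeed, a quasi-deformation of $\widehat R$ is also one of $R$, so Corollary~\ref{cor:main} applies.
\end{disc}

\appendix

\section{Base Change}
\label{sec:app}

The two lemmas here are used in Proposition~\ref{prop:regular}. We keep the notation of Section~\ref{sec:descent} and set $\overline A=A/\m A$ for an $R$-algebra $A$. Note that the homomorphisms $A\to B$ below need not be flat.

\begin{lem}
\label{lem:bc}
Let $A$ be a flat $R$-algebra with $M_A\neq0$, and let $W$ be an $M_A$-layered complex. For a homomorphism $A\to B$ of flat $R$-algebras, set $W_B=B\lotimes_AW$.
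\begin{enumerate}[\rm (a)]
\item\label{lem:bca} One has $\HH_i(W_B)\cong B\otimes_A\HH_i(W)$ for all $i$.
\item\label{lem:bcb} There is a K-projective complex $Z$ of finitely generated free $\overline A$-modules such that, for every such $B$, there is an isomorphism in $\D(\overline B)$
\[
\overline B\otimes_{\overline A}Z\simeq\rhom_B(\overline B,W_B).
\]
In particular, $\HH^i(\overline B\otimes_{\overline A}Z)\cong\Ext^i_R(k,W_B)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{lem:bca} Both $A$ and $B$ are flat over $R$, so $B\lotimes_AM_A\simeq B\lotimes_RM\simeq M_B$. Hence $\Tor^A_{>0}(B,\HH_i(W))=0$ for all $i$, and the assertion follows.

\eqref{lem:bcb} Write $G_A=\rhom_A(\overline A,-)$, with values in $\D(\overline A)$, and define $G_B$ likewise. Injective modules over $A$ and over $B$ are injective over $R$. So both functors are computed by applying $\Hom_R(k,-)$ to injective resolutions, and the homology of each is $\Ext_R(k,-)$.

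For $Y\in\Db(B)$, take an injective resolution $J$ of $Y$ over $B$ and an injective resolution $J\to J'$ over $A$. The $\overline A$-linear map $\Hom_R(k,J)\to\Hom_R(k,J')$ is a quasiisomorphism, since $J$ and $J'$ are bounded above complexes of injective $R$-modules. Thus $G_B(Y)\simeq G_A(Y)$ in $\D(\overline A)$, naturally in $Y$. The morphism $W\to W_B$ therefore induces a natural morphism
\[
\beta_W\colon\overline B\lotimes_{\overline A}G_A(W)\to G_B(W_B).
\]

First take $W=M_A$. Flat base change gives $\HH(G_A(M_A))\cong\overline A\otimes_k\Ext^*_R(k,M)$, which is free over $\overline A$. So $G_A(M_A)$ is isomorphic to a complex of finitely generated free modules with zero differential. On homology, $\beta_{M_A}$ is the canonical isomorphism $\overline B\otimes_k\Ext^*_R(k,M)\to\Ext^*_R(k,M_B)$.

An arbitrary $M_A$-layered complex $W$ is built from shifts of $M_A$ by finitely many cones, so $\beta_W$ is an isomorphism. Moreover, the complexes isomorphic in $\D(\overline A)$ to K-projective complexes of finitely generated free modules are closed under shifts and cones. Hence $G_A(W)$ is isomorphic to such a complex $Z$, and $\beta_W$ gives the required isomorphism.
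\end{proof}

\begin{lem}
\label{lem:limit}
Let $S$ be a filtered colimit of flat $R$-algebras $A_\lambda$, with $M_S\neq0$. For each $M_S$-layered complex $X$, there are an index $\lambda$ and an $M_{A_\lambda}$-layered complex $W$ such that $X\simeq S\lotimes_{A_\lambda}W$.
\end{lem}

\begin{proof}
We use induction on $\amp(X)$; the case $\amp(X)=0$ is clear. Set $j=\sup(X)$, and write $\HH_j(X)\cong M_S^a$. By induction, $\tau_{<j}X\simeq S\lotimes_AW'$ for some $A=A_\mu$ and some $M_A$-layered complex $W'$. Lemma~\ref{lem:bc}\eqref{lem:bca} shows that $\sup(W')<j$. The complex $X$ is the fibre of a morphism $\theta$ in
\begin{align*}
\Hom_{\D(S)}(S\lotimes_AW',\shift^{j+1}M_S^a)
&\cong\Hom_{\D(A)}(W',\shift^{j+1}M_S^a)\\
&\cong\varinjlim_{\lambda\geq\mu}\Hom_{\D(A)}(W',\shift^{j+1}M_{A_\lambda}^a).
\end{align*}
The second isomorphism holds because $W'\in\Dfb(A)$. Thus $\theta$ is obtained by base change from a morphism $A_\lambda\lotimes_AW'\to\shift^{j+1}M_{A_\lambda}^a$ for some $\lambda$. Let $W$ be the fibre of this morphism. It is $M_{A_\lambda}$-layered by Lemma~\ref{lem:bc}\eqref{lem:bca}, and $S\lotimes_{A_\lambda}W\simeq X$.
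\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
M.~Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. \textbf{13} (1974), 297--307.

\bibitem{AF}
L.~L. Avramov and H.-B. Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem{AGP}
L.~L. Avramov, V.~N. Gasharov, and I.~V. Peeva, \emph{Complete intersection dimension}, Inst. Hautes \'Etudes Sci. Publ. Math. (1997), no.~86, 67--114.

\bibitem{AS}
L.~L. Avramov and L.-C. Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra \textbf{204} (1998), 684--710.

\bibitem{Be}
P.~A. Bergh, \emph{On complexes of finite complete intersection dimension}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 49--54.

\bibitem{CFH}
L.~W. Christensen, H.-B. Foxby, and H.~Holm, \emph{Derived category methods in commutative algebra}, Springer Monographs in Mathematics, Springer, Cham, 2024.

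\bibitem{DFG}
S.~Dey, L.~Ferraro, and M.~Gheibi, \emph{Complete intersection and quasi-homological dimensions}, preprint (2026), \texttt{arXiv:2609.26686}.

\bibitem{Fo}
H.-B. Foxby, \emph{Isomorphisms between complexes with applications to the homological theory of modules}, Math. Scand. \textbf{40} (1977), 5--19.

\bibitem{Gh}
M.~Gheibi, \emph{Quasi-injective dimension}, J. Pure Appl. Algebra \textbf{228} (2024), 107468.

\bibitem{GJT}
M.~Gheibi, D.~A. Jorgensen, and R.~Takahashi, \emph{Quasi-projective dimension}, Pacific J. Math. \textbf{312} (2021), 113--147.

\bibitem{GM}
S.~Greco and M.~G. Marinari, \emph{Nagata's criterion and openness of loci for Gorenstein and complete intersection}, Math. Z. \textbf{160} (1978), 207--216.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Inst. Hautes \'Etudes Sci. Publ. Math. (1961--1967), nos.~11, 20, 32.

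\bibitem{Gu}
T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{Ho}
M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem{Ki}
K.~Kimura, \emph{Openness of various loci over Noetherian rings}, J. Algebra \textbf{633} (2023), 403--424.

\bibitem{Ma}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, Cambridge, 1986.

\bibitem{Po}
D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{SSY}
P.~Sahandi, T.~Sharif, and S.~Yassemi, \emph{Homological flat dimensions}, preprint (2007), \texttt{arXiv:0709.4078}.

\bibitem{SW}
S.~Sather-Wagstaff, \emph{Complete intersection dimensions and Foxby classes}, J. Pure Appl. Algebra \textbf{212} (2008), 2594--2611.

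\bibitem{SWT}
S.~K. Sather-Wagstaff and J.~P. Totushek, \emph{Complete intersection Hom injective dimension}, preprint (2018).

\bibitem{Ta}
R.~Takahashi, \emph{Openness of FID-loci}, Glasg. Math. J. \textbf{48} (2006), 431--435.

\bibitem{We}
D.~Weston, \emph{On descent in dimension two and non-split Gorenstein modules}, J. Algebra \textbf{118} (1988), 263--275.

\end{thebibliography}

\end{document}
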